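\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\LF}{L(\mathbb{F}_\infty)}
\newcommand{\LZ}{L(\mathbb{Z})}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ot}{\,\bar{\otimes}\,}

\begin{document}
\title[Discrete Cores via Free Absorption]{Discrete cores of type III free product factors via free absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS subject classification: Primary: 46L54; secondary: 46L10.}
\thanks{Keywords: Free product, Almost periodic state, Discrete core, Free absorption, Semicircular system.}

\begin{abstract}
We give a short proof, in full generality, of Ueda's theorem identifying the centralizers of certain type III free product factors with $L(\mathbb{F}_\infty)$ and their discrete cores with $L(\mathbb{F}_\infty)\,\bar{\otimes}\,B(\ell^2)$. We show that a corner of the centralizer freely absorbs $L(\mathbb{F}_\infty)$ and is freely absorbed by it. Standard embeddings and the structure theory of amalgamated free products of hyperfinite algebras are not needed.
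\end{abstract}
\maketitle

\section{Introduction}

A non-tracial free product $(M,\varphi)$ of two non-trivial von Neumann algebras is the direct sum of a type III factor $M_c$ and a finite dimensional algebra \cite{U1}. Ueda \cite[Theorem 3]{U3} proved that the centralizer $N$ of $\varphi$ in $M_c$ is $\LF$ when the given states are almost periodic and the given algebras are direct sums of hyperfinite algebras, amplified free group factors and full type III factors whose discrete core is $\LF\ot B(\ell^2)$. This completed work of R\u{a}dulescu \cite{R3} and Dykema \cite{D4}. For a smaller class of inputs, Hartglass and Nelson \cite{HN} later identified $M_c$ itself with a free Araki--Woods factor. Our purpose is to give a simpler proof of Ueda's theorem, which is Theorem \ref{T} below.

The proof in \cite{U3} writes the core of $M$ as an amalgamated free product over an atomic algebra. Its hard part is to show that direct sums of hyperfinite algebras and amplified free group factors are closed under such products, a result of Redelmeier \cite{Re} building on \cite{D1,D3,DR}. That requires finite dimensional approximations adapted to the amalgam, an induction along Bratteli diagrams, and control of all direct summands through limits of standard embeddings. We keep the description of the core, but neither use nor recover the closure theorem. Instead we find a corner $N_0$ of $N$ with
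\[
N_0\;\cong\;N_0\star\LF\;\cong\;\LF .
\]

The second isomorphism is Proposition \ref{P2}. Adjoining infinitely many free semicircular elements turns each of the algebras involved into $\LF\ot B(\ell^2)$. An atomic algebra sits in this factor in only one way up to conjugacy, so the amalgamated free product can then be computed in one line.

The first isomorphism is Proposition \ref{P3}, and it holds for \emph{every} non-tracial almost periodic free product. Two free projections, one from each component, split a copy of $\LZ$ off a corner of $M$. In the core, non-traciality turns this one copy into infinitely many.

Several ideas are borrowed. The passage to cores in \S2 is Ueda's. Proposition \ref{P3} is closest to Houdayer's absorption theorem \cite[Theorem 4.3]{H}, which assumes suitably weighted copies of $M_2(\C)$ and $\C^2$ in the components. The plan of changing the free product of two small subalgebras while keeping them fixed up to conjugacy comes from there. Lemma \ref{L10} is a variant of computations in \cite{R3,S1}. Cutting semicircular elements by projections goes back to Voiculescu \cite{V}, and compressing by a minimal projection to Dykema \cite{D1}. Semicircular systems over semifinite algebras were used in related problems in \cite{PS,GJS}, and Lemma \ref{L6}(c) is an Eilenberg swindle. We do not use the recent isomorphism of the free group factors \cite{O,S3}, which would replace only the last step of \cite{U3}, the determination of the rank.

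All von Neumann algebras have separable preduals, and states and weights are faithful and normal. In \S2 we list the results that we quote and deduce the theorem from the two propositions. These are proved in \S3 and \S4.

\section{Main Results}

\subsection{Preliminaries}
A \emph{traced algebra} is a von Neumann algebra with a faithful normal semifinite trace $\Tr$. Its subalgebras $C$ are understood to be unital with $\Tr$ semifinite on $C$, and $E_C$ is the trace-preserving conditional expectation. Isomorphisms of traced algebras preserve traces, except that finite traces are normalized when we speak of free products over $\C$. We write $\B=B(\ell^2)$, with matrix units $\epsilon_{mn}$, and $F=\LF\ot\B$.

Throughout, $M_1,M_2\neq\C$ carry almost periodic states $\varphi_1,\varphi_2$, not both tracial, and $(M,\varphi)=(M_1,\varphi_1)\star(M_2,\varphi_2)$. Let $\Gamma\subset\mathbb{R}_+^\times$ be the countable group generated by the eigenvalues of the two modular operators, and let $G$ be its compact dual. A weight $\psi$ is \emph{$\Gamma$-almost periodic} if its modular operator is diagonalizable with eigenvalues in $\Gamma$. Its modular group then extends to an action $\sigma^\psi$ of $G$. We quote the following results, all of which are also used in \cite{U3}.

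\begin{itemize}
\item[(K1)] \cite[Theorem 4.1]{U1}, \cite[\S2]{U2}. The state $\varphi$ is $\Gamma$-almost periodic, and $M=M_d\oplus M_c$ with $M_d$ finite dimensional (possibly zero) and $M_c$ a full type III factor. The centralizer $N$ of $\varphi_c=\varphi|_{M_c}$ is a II$_1$ factor. The point spectrum of $\Delta_{\varphi_c}$ is $\Gamma=\mathrm{Sd}(M_c)$.
\item[(K2)] \cite{D2,R1,R2}. Non-zero corners of interpolated free group factors are interpolated free group factors, and $L(\mathbb{F}_t)\star\LF\cong\LF$ for $1<t\leq\infty$. Every finite amplification of $\LF$ is isomorphic to $\LF$. In particular, rescaling the trace does not change the traced algebra $F$.
\item[(K3)] \cite[Lemma 4.2]{C}. Any two $\Gamma$-almost periodic weights on a full factor give exterior equivalent actions of $G$, hence isomorphic crossed products.
\item[(K4)] \cite[Example 3.6.7]{VDN}, \cite[Theorem 1.1]{D1}. Two free projections $p,q\neq0,1$ generate $(M_2(\C)\otimes L^\infty(\nu))\oplus Q_d$, where $\nu$ is a non-atomic measure on $(0,\pi/2)$ and $Q_d$ is finite dimensional and abelian. On the first summand $p=\mathrm{diag}(1,0)$, and $q(\theta)$ is $p$ rotated by the angle $\theta$.
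\end{itemize}
We also use Connes's theorem that injective algebras are hyperfinite \cite[Chapter XVI]{T}, and three elementary observations.
\begin{itemize}
\item[(E1)] If $r\in Y$ is a projection and $W=rWr$ is a self-adjoint set in a larger algebra, then $r(Y\vee W)r=rYr\vee W$. If $Y,Y'$ are free over $C$, and $r$ is a minimal projection of $C$, then $rYr$ and $rY'r$ are free, because $E_C$ is a state times $r$ on this corner.
\item[(E2)] Two trace-preserving unital embeddings $\iota,\iota'$ of an atomic traced algebra into a traced factor are unitarily conjugate. Indeed, if $f^k_{mn}$ are matrix units of the summands and $w_k$ is a partial isometry from $\iota(f^k_{11})$ to $\iota'(f^k_{11})$, take $\sum_{k,m}\iota'(f^k_{m1})w_k\iota(f^k_{1m})$.
\item[(E3)] If a projection $r$ in a traced algebra $A$ has central support $z$, then $Az\ot\B\cong rAr\ot\B$, because $z\otimes1\sim r\otimes1$.
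\end{itemize}

\subsection{Cores of free products}
Let $\psi$ be a $\Gamma$-almost periodic weight on $X$. The subspaces $X(\gamma)=\{x\mid\sigma^\psi_t(x)=\gamma^{it}x\text{ for all }t\}$, $\gamma\in\Gamma$, span a $\sigma$-weakly dense $*$-subalgebra, and $X(1)$ is the centralizer $X_\psi$. The Fourier transform identifies $X\rtimes_{\sigma^\psi}G$ with
\[
\widehat X=\{[x_{\gamma\mu}]\in X\ot B(\ell^2(\Gamma))\mid x_{\gamma\mu}\in X(\gamma\mu^{-1})\}.
\]
Write $e_{\gamma,\mu}$ for the matrix units, $e_\gamma=1\otimes e_{\gamma,\gamma}$ and $D=1\otimes\ell^\infty(\Gamma)$. Then $e_\gamma\widehat Xe_\gamma\cong X_\psi$.

If $\psi$ is a state, then $\psi(xx^*)=\gamma\psi(x^*x)$ for $x\in X(\gamma)$. Hence $\Tr(x)=\sum_\gamma\gamma^{-1}\psi(x_{\gamma\gamma})$ is a trace on $\widehat X$, with $\Tr(e_\gamma)=\gamma^{-1}$ and $E_D=\psi\otimes\mathrm{id}$. The dual action $\theta_\gamma$ multiplies both matrix indices by $\gamma$, so $\theta_\gamma(e_\mu)=e_{\gamma\mu}$ and $\Tr\circ\theta_\gamma=\gamma^{-1}\Tr$. Together with the next statement, this is \cite[Theorem 1]{U3}.

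\begin{proposition}\label{P1}
We have $\widehat M=\widehat M_1\star_D\widehat M_2=\widehat M_d\oplus\widehat M_c$. Here $\widehat M_d\cong M_d\ot\ell^\infty(\Gamma)$, and $\widehat M_c\cong N\ot\B$ is the discrete core of $M_c$.
\end{proposition}

\begin{proof}
The algebras $M_i\ot B(\ell^2(\Gamma))$ are free with respect to $\varphi\otimes\mathrm{id}$, as one sees entry by entry. So $\widehat M_1,\widehat M_2$ are free over $D$. Averaging over $G$ shows that $M(\gamma)$ is the closed span of the products $x_1\cdots x_n$ with $x_k\in M_{i_k}(\gamma_k)$ and $\gamma_1\cdots\gamma_n=\gamma$. The operator $x_1\cdots x_n\otimes e_{\gamma\mu,\mu}$ is a product of elements of the $\widehat M_i$, so these algebras generate $\widehat M$.

The action on $M_d$ is implemented by a unitary representation of $G$, which gives the form of $\widehat M_d$. By (K1), the corners $e_\gamma\widehat M_ce_\gamma\cong N$ are factors and $e_\gamma\widehat M_ce_\mu\neq0$ for all $\gamma,\mu$. Thus $\widehat M_c$ is a factor. Its trace is infinite, so it is $N\ot\B$. Since $\Gamma=\mathrm{Sd}(M_c)$, Takesaki duality gives the discrete decomposition $M_c\cong\widehat M_c\rtimes_\theta\Gamma$.
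\end{proof}

\subsection{The structure theorem}
Let $\mathcal R$ be the class of non-zero traced algebras that are countable direct sums of hyperfinite algebras and finite or infinite amplifications of interpolated free group factors. The following two propositions contain all the work.

\begin{proposition}\label{P2}
Let $A,B\in\mathcal R$ have a common atomic subalgebra $D$ on which their traces agree, and put $P=A\star_DB$. Let $r\in P$ be a non-zero projection of finite trace with central support $z$, and suppose that $P(1-z)$ is hyperfinite or zero. Then $rPr\star\LF\cong\LF$.
\end{proposition}

\begin{proposition}\label{P3}
With no further assumption on $M_1$ and $M_2$, there is a non-zero projection $a\in N$ such that $aNa\cong aNa\star\LF$.
\end{proposition}

\begin{theorem}[{\cite[Theorem 3]{U3}}]\label{T}
Let $M_1,M_2\neq\C$ have separable preduals and almost periodic states $\varphi_1,\varphi_2$, not both tracial. Suppose that each $M_i$ is a finite or countable direct sum of algebras of the following kinds:
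\begin{itemize}
\item[(i)] hyperfinite von Neumann algebras;
\item[(ii)] amplifications of interpolated free group factors;
\item[(iii)] full type III factors having a discrete decomposition whose core is stably isomorphic to $\LF$.
\end{itemize}
Then $M_c$ is a type III factor with a discrete decomposition, its discrete core is isomorphic to $\LF\ot B(\ell^2)$, and $(M_c)_{\varphi_c}\cong\LF$.
\end{theorem}

\begin{proof}
We first check that $\widehat M_i\in\mathcal R$. The modular group fixes the center, so it suffices to consider one summand $X$ of $M_i$. In case (i), $\widehat X$ is the range of a conditional expectation on $X\ot B(\ell^2(\Gamma))$, hence is injective.

In cases (ii) and (iii), $X$ is a full factor, so by (K3) we may compute the von Neumann algebra $\widehat X$ from any $\Gamma$-almost periodic weight $\psi$. In case (ii) take the trace. In case (iii) take the dual weight of the discrete decomposition; its eigenvalues form $\mathrm{Sd}(X)\subset\Gamma$, and its centralizer is the discrete core. In both cases every $e_\gamma\widehat Xe_\gamma\cong X_\psi$ is an amplification of an interpolated free group factor. The central supports of the $e_\gamma$ are therefore minimal central projections with supremum $1$, and $\widehat X\in\mathcal R$.

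Take $a$ from Proposition \ref{P3}. By Proposition \ref{P1}, we can apply Proposition \ref{P2} to $P=\widehat M$ and $r=a\otimes e_{1,1}$. Since $rPr\cong aNa$, we obtain
\[
aNa\cong aNa\star\LF\cong\LF .
\]
Now (K2) gives $N\cong\LF$, and the remaining assertions are in (K1) and Proposition \ref{P1}.
\end{proof}

\section{Proof of Proposition \ref{P2}}

\subsection{Semicircular systems}
Let $C$ be a subalgebra of a traced algebra. A self-adjoint set $\mathcal X$ is \emph{semicircular over $C$} if all its $C$-valued free cumulants of order other than two vanish. Its \emph{covariances} are the maps $\eta(c)=E_C(xcy)$ for $x,y\in\mathcal X$. Two subsets are \emph{uncorrelated} if their mixed covariances vanish. The following facts are standard; see \cite{S2,Sp}, and \cite[Theorems 3.1, 3.5]{NSS} for (S3).
\begin{itemize}
\item[(S1)] The linear span of $C\mathcal XC$ is again semicircular over $C$. The covariances determine $C\vee\mathcal X$ up to an isomorphism fixing $C$.
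\item[(S2)] Uncorrelated self-adjoint subsets of $\mathcal X$ are free over $C$.
\item[(S3)] Let $C_0\subset C$. A set is semicircular over $C_0$ and free from $C$ over $C_0$ if and only if it is semicircular over $C$ and its covariances satisfy $\eta=E_{C_0}\circ\eta\circ E_{C_0}$.
\end{itemize}

Let $q_k\in C$ be countably many projections of finite trace, possibly zero. A \emph{system of loops at $(q_k)$ over $C$} is a family of self-adjoint elements $s_k=q_ks_kq_k$ which is semicircular over $C$ and satisfies
\[
E_C(s_kcs_l)=\delta_{kl}\,\alpha_k\Tr(q_kc)\,q_k\qquad(c\in C)
\]
for some constants $\alpha_k>0$.

\begin{lemma}\label{L5}
Let $(s_k)$ be a system of loops at $(q_k)$ over $C$.
\begin{itemize}
\item[(a)] If $w_k\in C$ and $w_kw_k^*=q_k$, then $(w_k^*s_kw_k)$ is a system of loops at $(w_k^*w_k)$ over $C$.
\item[(b)] If $f_k\leq q_k$ are projections in $C$, then $t_k=f_ks_kf_k$ is a system of loops at $(f_k)$ over $C\vee\{s_k-t_k\}_k$.
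\item[(c)] If there are infinitely many loops and all $q_k$ equal $q\neq0$, then $q(C\vee\{s_k\}_k)q=qCq\star\LF$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from (S1) and the trace property. For (b), both $E_C(t_kcs_l)$ and $E_C(t_kct_l)$ equal $\delta_{kl}\alpha_k\Tr(f_kc)f_k$. So $\{t_k\}$ and $\{s_k-t_k\}$ are uncorrelated, and (S2) and (S3) give the claim. For (c), the corner is $qCq\vee\{s_k\}_k$ by (E1). Applying (S3) to $\C q\subset qCq$, and then (S2), we see that the $s_k$ are free semicircular elements which are free from $qCq$.
\end{proof}

\subsection{Stabilization}
Let $A$ be a traced algebra, $H=L^2(A,\Tr)$ and $\mathfrak n_A=A\cap H$. Let $A$ act on the first leg of $\bigoplus_{n\geq0}H\otimes(\ell^2\otimes H)^{\otimes n}$, and let $(\xi_i)_{i\geq1}$ be the basis of $\ell^2$. For $x,y\in\mathfrak n_A$ define bounded operators
\[
\ell_i(x,y)\zeta=x\otimes\xi_i\otimes y\zeta,\qquad xS_iy:=\ell_i(x,y)+\ell_i(y^*,x^*)^*.
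\]
The symbol $S_i$ alone has no meaning. However, $xS_iy$ is bilinear in $(x,y)$, its adjoint is $y^*S_ix^*$, and $h(xS_iy)h'=(hx)S_i(yh')$ for $h,h'\in A$.

Let $A^\sharp$ be the von Neumann algebra generated by $A$ and all the $xS_iy$. This is an instance of Shlyakhtenko's construction \cite{S2}; see \cite[\S3]{GJS} for the semifinite setting. Compression to $H$ is a normal conditional expectation $E_A$ onto $A$. It is faithful because the mirror images of our operators commute with $A^\sharp$ and have $H$ as a cyclic subspace. The $xS_iy$ are semicircular over $A$, with
\begin{equation}\label{cov}
E_A\big((xS_iy)\,h\,(x'S_jy')\big)=\delta_{ij}\Tr(yhx')\,xy'\qquad(h\in A).
\end{equation}
These covariances are symmetric with respect to $\Tr$, so $\Tr\circ E_A$ makes $A^\sharp$ a traced algebra. If $q_n\nearrow1$ are projections of finite trace in $A$, then $x(q_nS_iq_n)y\to xS_iy$ strongly. Hence
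\begin{equation}\label{gen}
A^\sharp=A\vee\{q_nS_iq_n\}_{i,n}.
\end{equation}

\begin{lemma}\label{L6}
\begin{itemize}
\item[(a)] If $C\subset A$, then $A^\sharp=A\star_CC^\sharp$.
\item[(b)] If $X$ has finite trace, then $(X\ot\B)^\sharp\cong(X\star\LF)\ot\B$.
\item[(c)] If $A=\bigoplus_kA_k$, then $A^\sharp\cong\big(\bigoplus_kA_k^\sharp\big)^\sharp$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Consider the $xS_iy$ with $x,y\in\mathfrak n_C$. By \eqref{cov} their covariances satisfy $\eta=E_C\circ\eta\circ E_C$. By (S3) and (S1) they are free from $A$ over $C$, and together with $C$ they generate a copy of $C^\sharp$. Together with $A$ they generate $A^\sharp$, by \eqref{gen} with $q_n\in C$.

(b) Put $A=X\ot\B$ and $c^i_{mn}=\epsilon_{1m}S_i\epsilon_{n1}$. By \eqref{gen} these elements and $A$ generate $A^\sharp$. We have $(c^i_{mn})^*=c^i_{nm}$ and
\[
E_A(c^i_{mn}\,h\,c^j_{m'n'})=\delta_{ij}\delta_{nm'}\delta_{mn'}\Tr(\epsilon_{11}h)\,\epsilon_{11}.
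\]
So the $c^i_{mm}$ and the real and imaginary parts of the $c^i_{mn}$, $m<n$, form a system of loops at $\epsilon_{11}$. Lemma \ref{L5}(c) gives $\epsilon_{11}A^\sharp\epsilon_{11}=X\star\LF$.

(c) Consider the $xS_iy$ with $x\in\mathfrak n_{A_k}$ and $y\in\mathfrak n_{A_l}$. Let $U$ be generated by $A$ and those with $k=l$, and $V$ by $A$ and those with $k\neq l$. The two sets are uncorrelated by \eqref{cov}, so $A^\sharp=U\star_AV$. The units of the $A_k$ are central in $U$, so $U\cong\bigoplus_kA_k^\sharp$ by (S1). Separating even and odd $i$ gives $U\cong U\star_AU$ by an isomorphism fixing $A$. By (a),
\[
U^\sharp=U\star_AA^\sharp\cong U\star_AU\star_AV\cong U\star_AV=A^\sharp.\qedhere
\]
\end{proof}

\begin{lemma}\label{L7}
If $A\in\mathcal R$, then $(A\ot\B)^\sharp\cong F$.
\end{lemma}

\begin{proof}
Call an algebra $X$ of finite trace \emph{stably free} if $X\star\LF\cong\LF$. By Lemma \ref{L6}(b) and (K2), this is equivalent to $(X\ot\B)^\sharp\cong F$. The algebras $\C$, $\LZ$ and $L(\mathbb F_t)$ are stably free.

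\emph{Step 1. If countably many $X_k$ are stably free, with arbitrary finite traces, then $(\bigoplus_kX_k\ot\B)^\sharp\cong F$.} By Lemma \ref{L6}(c) this algebra is $(\bigoplus_kF)^\sharp$, so it depends only on the index set. We may therefore take $X_k=\LZ$ with traces of total mass one. Then $\bigoplus_kX_k\cong\LZ$, which is stably free.

\emph{Step 2. Every hyperfinite $X$ of finite trace is stably free.} (This is due to Dykema \cite{D1}, but Step 1 gives a quick proof.) If $X$ is finite dimensional, then $X\ot\B$ is a direct sum of copies of $\B$, and Step 1 applies.

In general, let $\C=X_0\subset X_1\subset\cdots$ be finite dimensional subalgebras generating $X$, and write $X\star\LF=X\star L_0\star L_1\star\cdots$ with every $L_n\cong\LF$. Both $X_n\star L_n$ and $X_{n-1}\star\LF$ are isomorphic to $\LF$, and by (E2) some isomorphism between them fixes $X_{n-1}$. Thus $X_n\star L_n=X_{n-1}\star L_n'$ for a subalgebra $L_n'\cong\LF$. By induction,
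\[
X_n\star L_n\star\cdots\star L_1\star L_0=L_n'\star\cdots\star L_1'\star L_0 .
\]
Letting $n\to\infty$ gives $X\star\LF=L_0\star L_1'\star L_2'\star\cdots\cong\LF$.

\emph{Step 3.} Choose non-zero projections $r_k\in A$ of finite trace, each lying in one of the summands in the definition of $\mathcal R$, whose central supports form a partition of unity. Each $r_kAr_k$ is hyperfinite or an interpolated free group factor, hence stably free. By (E3), $A\ot\B\cong\bigoplus_kr_kAr_k\ot\B$, and Step 1 finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Tensor $A,B,D,P$ with $\B$, keeping their names, and replace $r$ by $r\otimes\epsilon_{11}$. Lemma \ref{L7} gives $A^\sharp\cong B^\sharp\cong D^\sharp\cong F$. By (E2) there is an isomorphism $B^\sharp\cong D^\sharp$ fixing $D$. Hence, by Lemma \ref{L6}(a),
\[
P^\sharp=A\star_DB\star_DD^\sharp=A\star_DB^\sharp\cong A\star_DD^\sharp=A^\sharp\cong F .
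\]

By (E3), after replacing $r$ with an equivalent projection we may write $Pz=rPr\ot\B$ with $r=1\otimes\epsilon_{11}$. Put $C=(1\otimes\B)\oplus P(1-z)$. This algebra is hyperfinite and properly infinite, so $C^\sharp\cong F$ by Lemma \ref{L7}. The projection $r$ is minimal in $C$, and $P=C\vee rPr$. Thus $P^\sharp=P\star_CC^\sharp$ is generated by $C^\sharp$ and $rPr$, and (E1) gives
\[
rP^\sharp r=rPr\star rC^\sharp r .
\]
By (K2), both $rP^\sharp r$ and $rC^\sharp r$ are isomorphic to $\LF$.
\end{proof}

\section{Proof of Proposition \ref{P3}}

\subsection{Splitting off one free generator}

\begin{lemma}\label{L8}
If $\psi$ is a non-tracial almost periodic state on $X$, then for some $\lambda<1$ there is a non-zero partial isometry $v\in X(\lambda)$ with $v^*v\perp vv^*$.
\end{lemma}

\begin{proof}
Since $X(\lambda)^*=X(\lambda^{-1})$, we have $X(\lambda)\neq0$ for some $\lambda<1$. Polar decomposition gives a non-zero partial isometry $w\in X(\lambda)$. Its support projections lie in $X_\psi$, where $\psi$ is a trace, and $\psi(ww^*)<\psi(w^*w)$. So $a=w^*w\wedge(1-ww^*)$ is non-zero, and we take $v=wa$.
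\end{proof}

\begin{lemma}\label{L9}
There are a non-zero projection $e\in N$ and a subalgebra $X\subset eMe$ such that $eMe=X\star\LZ$ with respect to $\psi=\varphi(e)^{-1}\varphi|_{eMe}$. The restriction $\psi|_X$ is almost periodic and not tracial.
\end{lemma}

\begin{proof}
Choose projections $p\in(M_1)_{\varphi_1}$ and $q\in(M_2)_{\varphi_2}$ different from $0$ and $1$. For a non-tracial component, Lemma \ref{L8} provides one. Put $C_1=\C p+\C(1-p)$, $C_2=\C q+\C(1-q)$ and $Q=C_1\vee C_2\subset M_\varphi$. Below, $Y\ominus C$ is the kernel in $Y$ of the $\varphi$-preserving expectation onto $C$. Call a word
\[
y_0x_1y_1\cdots x_ny_n\qquad(n\geq1,\quad y_k\in Q,\quad x_k\in M_{i_k}\ominus C_{i_k})
\]
\emph{reduced} if $y_k\in Q\ominus C_{i_k}$ whenever $1\leq k<n$ and $i_k=i_{k+1}$.

We claim that $\varphi$ vanishes on reduced words. By linearity and normality we may assume that each $y_k$ is an alternating product, possibly empty, of the letters $p-\varphi(p)$ and $q-\varphi(q)$, and that it contains a letter outside $C_{i_k}$ when $i_k=i_{k+1}$. Whenever a letter from $C_i$ is adjacent to some $x_k\in M_i\ominus C_i$, absorb it into $x_k$. What remains is an alternating product of centered elements of $M_1$ and $M_2$, which proves the claim.

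In the notation of (K4), let $Q_0=(M_2(\C)\otimes1)\oplus Q_d$ and $e=\mathrm{diag}(1,0)\oplus0$. Then $e$ is minimal in $Q_0$, $eQe\cong\LZ$ and $Q=Q_0\vee eQe$. Also $p\in Q_0$, and undoing the rotation gives a unitary $u\in Q$ with $uqu^*\in Q_0$.

Replace $(M_2,C_2)$ by $(uM_2u^*,uC_2u^*)$, keeping $Q$. This does not change the set of reduced words, since $u$ and $u^*$ can be absorbed into the $y_k$ and $u\in M_\varphi$. We now have $C_1,C_2\subset Q_0$, and $M$ is still generated by $M_1$, $M_2$ and $Q$. Put $M_0=M_1\vee Q_0\vee M_2$. This algebra is $\sigma^\varphi$-invariant, and $M=M_0\vee eQe$.

The reduced words with all $y_k\in Q_0$ span, together with $Q_0$, a dense $*$-subalgebra of $M_0$. By the claim they are orthogonal to $Q_0$, so their span is $\sigma$-weakly dense in $M_0\ominus Q_0$. An alternating product of one or more such words with elements of $Q\ominus Q_0$ is again reduced, because
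\[
Q_0(Q\ominus Q_0)Q_0\subset Q\ominus Q_0\subset Q\ominus C_i\qquad(i=1,2).
\]
Hence $M_0$ and $Q$ are free over $Q_0$. By (E1), $eMe=X\star eQe$ with $X=eM_0e$.

Since $eQe$ is diffuse and $M_d$ is finite dimensional, $e$ lies in $M_c$, and so in $N$. The state $\psi|_X$ is almost periodic because $X$ is $\sigma^\varphi$-invariant. It is not tracial because $eMe$ is of type III.
\end{proof}

\subsection{From one generator to infinitely many}

\begin{lemma}\label{L10}
Let $(Y,\psi)$ be the free product of $\LZ$ and an algebra $X$ with a non-tracial almost periodic state. Then $aY_\psi a\cong Z\star\LF$ for some non-zero projection $a\in Y_\psi$ and some algebra $Z$ of finite trace.
\end{lemma}

\begin{proof}
Let $s$ be a standard semicircular generator of $\LZ$. Take $v\in X(\lambda)$ from Lemma \ref{L8}, and put $a=v^*v$ and $b=vv^*$, so that $\psi(b)=\lambda\psi(a)$. By the semicircular moment formula, the $n$th moment of $bsasb$ in $bYb$ is
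\[
\sum_{\pi\in NC(n)}\psi(a)^{|\pi|}\psi(b)^{n-|\pi|}.
\]
These are the moments of a free Poisson law of rate $\lambda^{-1}>1$, which has no atom at $0$ \cite[Lecture 12]{NS}. Thus the right support of $asb$ is $b$.

We apply Proposition \ref{P1} to $Y$, with its own group $\Gamma$, and get $\widehat Y=\widehat X\star_D(\LZ\ot D)$. Write $x_\gamma=x\otimes e_{\gamma,\gamma}$ for $x\in Y_\psi$. The $s_\gamma$ form a system of loops at $(e_\gamma)$ over $D$, and therefore over $\widehat X$ by (S3). By Lemma \ref{L5}(b), the $t_\gamma=a_\gamma s_\gamma a_\gamma$ form a system of loops at $(a_\gamma)$ over
\[
C=\widehat X\vee\{s_\gamma-t_\gamma\}_\gamma ,
\]
and $\widehat Y=C\vee\{t_\gamma\}_\gamma$.

Since $a\perp b$, the algebra $C$ contains $a_\gamma(s_\gamma-t_\gamma)b_\gamma=(asb)_\gamma$. Hence $b_\gamma\precsim a_\gamma$ in $C$. It also contains $v\otimes e_{\lambda\gamma,\gamma}$, so $a_\gamma\sim b_{\lambda\gamma}$ in $C$. Therefore
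\[
a_1\precsim a_\lambda\precsim a_{\lambda^2}\precsim\cdots\quad\text{in }C.
\]
For $k\geq0$ choose $w_k\in C$ with $w_k^*w_k=a_1$ and $w_kw_k^*\leq a_{\lambda^k}$. Apply Lemma \ref{L5}(b) again, cutting $t_{\lambda^k}$ by $w_kw_k^*$ and every other $t_\gamma$ by $0$, and then apply Lemma \ref{L5}(a). We obtain an algebra $C'\supset C$ over which the $w_k^*t_{\lambda^k}w_k$ form an infinite system of loops at the single projection $a_1$. These loops and $C'$ generate $\widehat Y$. By Lemma \ref{L5}(c),
\[
aY_\psi a\cong a_1\widehat Ya_1=a_1C'a_1\star\LF.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
By Lemma \ref{L9}, we can apply Lemma \ref{L10} to $Y=eMe$, whose centralizer is $eNe$. So $aNa\cong Z\star\LF$ for some non-zero projection $a\in eNe$. Since $\LF\cong\LF\star\LF$, it follows that $aNa\cong aNa\star\LF$.
\end{proof}

\begin{remark}{\rm
By Lemma \ref{L6}(b), $aNa\star\LF$ and $N\star\LF$ are the corners of the factor $(\widehat M_c)^\sharp$ at $a\otimes e_{1,1}$ and $1_{M_c}\otimes e_{1,1}$. Amplifying Proposition \ref{P3} therefore gives $N\cong N\star\LF$ for every non-tracial almost periodic free product.}
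\end{remark}

\begin{thebibliography}{99}

\bibitem{C} A.~Connes, Almost periodic states and factors of type III$_1$, \emph{J. Funct. Anal.} 16 (1974), 415--445.

\bibitem{D1} K.~Dykema, Free products of hyperfinite von Neumann algebras and free dimension, \emph{Duke Math. J.} 69 (1993), 97--119.

\bibitem{D2} K.~Dykema, Interpolated free group factors, \emph{Pacific J. Math.} 163 (1994), 123--135.

\bibitem{D3} K.~Dykema, Amalgamated free products of multi-matrix algebras and a construction of subfactors of a free group factor, \emph{Amer. J. Math.} 117 (1995), 1555--1602.

\bibitem{D4} K.~Dykema, Free products of finite dimensional and other von Neumann algebras with respect to non-tracial states, \emph{Fields Inst. Commun.} 12 (1997), 41--88.

\bibitem{DR} K.~Dykema and D.~Redelmeier, The amalgamated free product of hyperfinite von Neumann algebras over finite dimensional subalgebras, arXiv:1110.5597.

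\bibitem{GJS} A.~Guionnet, V.~Jones and D.~Shlyakhtenko, A semi-finite algebra associated to a subfactor planar algebra, \emph{J. Funct. Anal.} 261 (2011), 1345--1360.

\bibitem{HN} M.~Hartglass and B.~Nelson, Free products of finite-dimensional and other von Neumann algebras in terms of free Araki--Woods factors, arXiv:1810.01924.

\bibitem{H} C.~Houdayer, On some free products of von Neumann algebras which are free Araki--Woods factors, \emph{Int. Math. Res. Not.} (2007), arXiv:math/0606271.

\bibitem{NSS} A.~Nica, D.~Shlyakhtenko and R.~Speicher, Operator-valued distributions. I. Characterizations of freeness, \emph{Int. Math. Res. Not.} (2002), 1509--1538.

\bibitem{NS} A.~Nica and R.~Speicher, \emph{Lectures on the Combinatorics of Free Probability}, Cambridge University Press, 2006.

\bibitem{O} OpenAI, An isomorphism of the free group factors, preprint, September 2026, github.com/openai/math.

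\bibitem{PS} S.~Popa and D.~Shlyakhtenko, Universal properties of $L(\mathbb F_\infty)$ in subfactor theory, \emph{Acta Math.} 191 (2003), 225--257.

\bibitem{R1} F.~R\u{a}dulescu, The fundamental group of the von Neumann algebra of a free group with infinitely many generators is $\mathbb R_+\setminus\{0\}$, \emph{J. Amer. Math. Soc.} 5 (1992), 517--532.

\bibitem{R2} F.~R\u{a}dulescu, Random matrices, amalgamated free products and subfactors of the von Neumann algebra of a free group, of noninteger index, \emph{Invent. Math.} 115 (1994), 347--389.

\bibitem{R3} F.~R\u{a}dulescu, A type III$_\lambda$ factor with core isomorphic to the von Neumann algebra of a free group, tensor $B(H)$, \emph{Ast\'erisque} 232 (1995), 203--209.

\bibitem{Re} D.~Redelmeier, The amalgamated free product of semifinite hyperfinite von Neumann algebras over atomic type I subalgebras, arXiv:1207.1117.

\bibitem{S1} D.~Shlyakhtenko, Free quasi-free states, \emph{Pacific J. Math.} 177 (1997), 329--368.

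\bibitem{S2} D.~Shlyakhtenko, $A$-valued semicircular systems, \emph{J. Funct. Anal.} 166 (1999), 1--47.

\bibitem{S3} D.~Shlyakhtenko, On the isomorphism of semicircular algebras, arXiv:2610.19590.

\bibitem{Sp} R.~Speicher, Combinatorial theory of the free product with amalgamation and operator-valued free probability theory, \emph{Mem. Amer. Math. Soc.} 132 (1998), no.~627.

\bibitem{T} M.~Takesaki, \emph{Theory of Operator Algebras III}, Springer, 2003.

\bibitem{U1} Y.~Ueda, Factoriality, type classification and fullness for free product von Neumann algebras, \emph{Adv. Math.} 228 (2011), 2647--2671.

\bibitem{U2} Y.~Ueda, On type III$_1$ factors arising as free products, \emph{Math. Res. Lett.} 18 (2011), 909--920.

\bibitem{U3} Y.~Ueda, Discrete cores of type III free product factors, \emph{Amer. J. Math.} 138 (2016), 367--394, arXiv:1207.6838.

\bibitem{V} D.~Voiculescu, Circular and semicircular systems and free product factors, \emph{Progr. Math.} 92, Birkh\"auser, 1990, 45--60.

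\bibitem{VDN} D.~Voiculescu, K.~Dykema and A.~Nica, \emph{Free Random Variables}, CRM Monograph Series 1, Amer. Math. Soc., 1992.

\end{thebibliography}

\end{document}
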